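# Itoh's conjecture on the third normal Hilbert coefficient is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh conjectured in 1992 that, in a Gorenstein local ring, the vanishing of the third normal Hilbert coefficient forces the normal reduction number to be at most two. We disprove this with normal ideals in regular local rings of every dimension $d\ge3$ and every characteristic. Their reduction numbers are arbitrarily large. We also disprove the version for the maximal ideal of a Cohen–Macaulay ring. We then prove a corrected statement: the normal reduction number is at most two if and only if $\bar e_3=\dots=\bar e_{d+1}=0$. The last condition cannot be omitted in any dimension.

## 1. Introduction

Throughout, $(A,\mathfrak m)$ is an analytically unramified Cohen–Macaulay local ring of dimension $d$ with infinite residue field. The ideal $I$ is $\mathfrak m$-primary, and $J$ is a minimal reduction of $I$. A bar denotes integral closure and $\ell$ denotes length. The ideal $I$ is *normal* if $\overline{I^n}=I^n$ for all $n$. Put $\overline G(I)=\bigoplus_{n\ge0}\overline{I^n}/\overline{I^{n+1}}$ and write

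$$\sum_{n\ge1}\ell(A/\overline{I^n})\,z^{n-1}=\frac{\bar h_I(z)}{(1-z)^{d+1}},\qquad \bar h_I(z)=\sum_{i\ge0}\bar e_i(I)(z-1)^i .$$

For large $n$, the length $\ell(A/\overline{I^n})$ equals the normal Hilbert polynomial

$$\overline P_I(n)=\sum_{i=0}^d(-1)^i\bar e_i(I)\binom{n+d-1-i}{d-i}.$$

In particular, $\overline P_I(0)=(-1)^d\bar e_d(I)$. The *normal reduction number* $\bar r_J(I)$ is the least $r$ such that $\overline{I^{n+1}}=J\overline{I^n}$ for all $n\ge r$.

For $d\ge3$, Itoh proved that $\bar e_3(I)\ge0$, with equality if $\bar r_J(I)\le2$ [I1, I2].

**Itoh's conjecture** [I2, p. 116]. *If $A$ is Gorenstein, $d\ge3$ and $\bar e_3(I)=0$, then $\bar r_J(I)\le2$; equivalently, $\overline G(I)$ is Cohen–Macaulay.*

### Previous results

- Itoh proved the conjecture when $\bar I=\mathfrak m$ [I2, Theorem 3]. Corso, Polini and Rossi extended this case to Cohen–Macaulay rings of type at most two [CPR2]. The case $\bar I=\mathfrak m$ in an arbitrary Cohen–Macaulay ring is recorded as open in [MSV]. The question for normal ideals is raised in [CPR1, §4].
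- For $d=3$ and $\bar e_3=0$, Kummini and Masuti proved that the normalized blow-up is Cohen–Macaulay. For $\bar I=\mathfrak m$ they proved that $\overline G(I)$ is Cohen–Macaulay if also $\bar e_2\le\ell(\overline{I^2}/J\bar I)+2$ [KM].
- Masuti, Ozeki, Rossi and Truong studied the case $\bar e_2=\bar e_1-\bar e_0+\ell(A/\bar I)+1$. They proved $\operatorname{depth}\overline G(I)\ge d-1$ provided $\bar e_3\ne0$ [MORT].
- Goel, Mukundan and Verma considered the higher analogue, "$\bar e_s=0$ if and only if $\bar r_J\le s-1$", and proved it under additional hypotheses [GMV].

The preprints [P3] and [P4] announce proofs of the conjecture, for normal ideals and in general respectively. **The example below contradicts the main theorems of both preprints.** Its verification in Section 2 is elementary and independent of the rest of this paper.

### New results

In $\mathbb C[x_1,x_2,x_3]$ localized at the origin, take

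$$I=\mathfrak m\cdot(x_1^4-x_3^4,\ x_2^4-x_3^4)+\mathfrak m^6. \tag{1}$$

We show that $I$ is normal, that $\ell(A/I)=50$, and that $\ell(A/I^n)=\binom{5n+2}{3}+16\binom{n+2}{3}$ for $n\ge2$. Hence

$$\bar h_I(z)=50+84z+4z^2+4z^3-z^4,\qquad (\bar e_0,\bar e_1,\bar e_2,\bar e_3)=(141,100,10,0).$$

The negative coefficient shows that $\overline G(I)$ is not Cohen–Macaulay. More generally:

**Theorem A.** *Let $k$ be an infinite field, let $3\le s\le d$ and $r\ge s$, and let $A$ be the polynomial ring in $d$ variables over $k$, localized at the origin. There is a normal $\mathfrak m$-primary ideal $I$ with*

$$\bar e_s(I)=0\qquad\text{and}\qquad \bar r_J(I)\ge r\ \text{ for every minimal reduction } J.$$

*For $s=3$ this ideal has $\operatorname{depth}\overline G(I)=d-2$. If $s=3$ and $d\ge4$, no $\overline G(I^m)$ is Cohen–Macaulay.*

Thus Itoh's conjecture and all its higher analogues fail. The following statement replaces it.

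**Theorem B.** *Let $d\ge3$.*

**(a)** *If $3\le j\le d+1$ and $\bar e_i(I)=0$ for $3\le i<j$, then $(-1)^{j-1}\bar e_j(I)\ge0$.*

**(b)** *Suppose $\bar e_3(I)=\dots=\bar e_d(I)=0$. Then $\overline G(I)$ is generalized Cohen–Macaulay, and $\overline G(I^m)$ is Cohen–Macaulay for $m\gg0$. The depth of $\overline G(I)$ is $d$ if $\bar e_{d+1}(I)=0$, and is $1$ otherwise.*

**(c)** *$\bar r_J(I)\le2$ if and only if $\bar e_3(I)=\dots=\bar e_{d+1}(I)=0$.*

The case $j=3$ of (a) and the "only if" part of (c) are due to Itoh. For $d=3$, part (b) is essentially contained in [KM].

**Theorem C.**

**(a)** *For every $d\ge3$ there is a normal $\mathfrak m$-primary ideal in a $d$-dimensional Cohen–Macaulay normal local domain with $\bar e_3=\dots=\bar e_d=0$ and $\bar e_{d+1}\ne0$.*

**(b)** *There is a three-dimensional Cohen–Macaulay normal local domain whose maximal ideal is normal, with $\bar e_3(\mathfrak m)=0$ and $\overline G(\mathfrak m)$ not Cohen–Macaulay.*

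Finally, in dimension three the implication fails in essentially every ring in which its hypothesis can be met.

**Theorem D.** *Let $d=3$, and let $A$ be excellent with algebraically closed residue field. If some $\mathfrak m$-primary ideal has $\bar e_3=0$, then there is an $\mathfrak m$-primary ideal $I$ with $\bar e_3(I)=0$ and $\operatorname{depth}\overline G(I)=1$.*

### Method

Puthenpurakal [P1, P2] studies associated graded rings through the local cohomology of the non-finitely generated Rees module $L=\bigoplus_n A/I^n$. In his generalization of Narita's theorem [P2], the conditions $e_2=\dots=e_d=0$ kill $H^i(L)$ for $1\le i<d$. The Ratliff–Rush module $H^0(L)$ can survive, because the Hilbert polynomial does not detect it.

We carry out that argument one cohomological degree higher, for the normal filtration. This gives Theorem B and identifies the obstruction as the finite length module $H^1(L)$. The key lemma of [P3] asserts that this module vanishes when $e_3=0$. We make it nonzero by using points on an exceptional divisor that fail to impose independent conditions.

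The shape of (1), a few forms plus a power of $\mathfrak m$, follows an example of Huckaba and Huneke [HH], which has $\bar e_3=1$. Its Hilbert polynomial is an expression of Hoskin–Deligne type; see [D] for such formulas in higher dimension.

### Two standard facts

**(F1)** If $\bar r_J(I)\le2$, then $\overline G(I)$ is Cohen–Macaulay [I1, Proposition 3]. If $\overline G(I)$ is Cohen–Macaulay, then $\bar h_I$ is the Hilbert series of its Artinian reduction by $J$. In that case $\bar h_I$ has nonnegative coefficients and degree $\bar r_J(I)$.

**(F2)** Give nonnegative weights to the variables of a polynomial ring. The least weight of a monomial occurring in a polynomial defines a valuation $v$. In any subring, the ideals $\{v\ge c\}$ and their intersections are integrally closed.

We compute with graded rings and then localize at the homogeneous maximal ideal. This preserves the lengths and integral closures in question.

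## 2. Counterexamples in regular local rings

Fix $s\ge3$ and $a\ge4$, and put $b=a+1$. Let $S=k[x_1,\dots,x_s]$ and $\mathfrak n=(x_1,\dots,x_s)$. Choose distinct $\gamma_1,\dots,\gamma_a\in k$, and set

$$f_i=\prod_{j=1}^a(x_i-\gamma_jx_s),\qquad P=(f_1,\dots,f_{s-1}),\qquad I=\mathfrak nP+\mathfrak n^{b+1}.$$

Example (1) is the case $s=3$, $a=4$. We put $P^c=S$ for $c\le0$.

The complete intersection $P$ defines a reduced grid $Z\subset\mathbb P^{s-1}$ of $a^{s-1}$ points. Since the $f_i$ form a regular sequence,

$$P^i/P^{i+1}\cong (S/P)(-ai)^{\oplus\binom{i+s-2}{s-2}}. \tag{2}$$

Hence $S/P^c$ is Cohen–Macaulay for $c\ge1$, and $P^c$ is the intersection of the $c$-th powers of the ideals of the points of $Z$. Writing $\operatorname{ord}_p$ for the order of vanishing at $p$, a form $h$ therefore satisfies

$$h\in P^c\iff \operatorname{ord}_ph\ge c\ \text{ for all }p\in Z. \tag{3}$$

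Put $H(t)=\dim_k(S/P)_t$. By (2),

$$\dim_k(S/P^c)_t=\sum_{i=0}^{c-1}\binom{i+s-2}{s-2}H(t-ai). \tag{4}$$

The ring $S/P$ is free over $k[x_s]$. A basis consists of the monomials in $x_1,\dots,x_{s-1}$ with all exponents less than $a$. So $H(t)$ counts those monomials of degree at most $t$, and $H(t)=a^{s-1}$ for $t\ge(s-1)(a-1)$.

**Lemma 2.1.** *We have $(I^n)_t=0$ for $t<bn$, and $(I^n)_{bn+j}=(P^{n-j})_{bn+j}$ for $j\ge0$. The ideal $I$ is normal.*

*Proof.* Expanding the power gives

$$I^n=\sum_{i=0}^nP^{n-i}\mathfrak n^{n+bi}=\sum_{i=0}^n(P^{n-i})_{\ge bn+i}.$$

This proves the first assertion. By (3), a form $h$ lies in $I^n$ if and only if

$$\deg h\ge bn\qquad\text{and}\qquad \deg h+\operatorname{ord}_ph\ge(b+1)n\ \text{ for all }p\in Z.$$

The first condition comes from the valuation with weights $(1,\dots,1)$. In linear coordinates with $p=(0:\dots:0:1)$, the second comes from the valuation with weights $(2,\dots,2,1)$. These valuation ideals are homogeneous, so $I^n$ is their intersection. Now apply (F2). ∎

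**Lemma 2.2.** *The Hilbert polynomial of $I$ is*

$$\overline P_I(n)=\binom{bn+s-1}{s}+a^{s-1}\binom{n+s-1}{s}.$$

*In particular, $\bar e_s(I)=0$. For $s=3$,*

$$\overline P_I(n)-\ell(S/I^n)=\begin{cases}n\binom{a-1-n}{2}&\text{if }1\le n\le a-3,\\ 0&\text{if }n\ge a-2.\end{cases}$$

*Proof.* By Lemma 2.1 and (4),

$$\ell(S/I^n)=\binom{bn+s-1}{s}+\sum_{\substack{i,j\ge0\\ i+j\le n-1}}\binom{i+s-2}{s-2}H(bn+j-ai).$$

Every argument of $H$ here is at least $n+a$. For large $n$, all these values of $H$ therefore equal $a^{s-1}$. The binomial coefficients in the sum add up to $\binom{n+s-1}{s}$. This gives $\overline P_I$, and $\overline P_I(0)=0$ gives $\bar e_s(I)=0$.

Let $s=3$. If $i\le n-2$, the argument of $H$ is at least $n+2a$, so the value is $a^2$. The only other term has $(i,j)=(n-1,0)$ and equals $nH(n+a)$.

The difference $a^2-H(n+a)$ counts pairs in $\{0,\dots,a-1\}^2$ with sum greater than $n+a$. Replacing each entry $e$ by $a-1-e$, it counts pairs of nonnegative integers with sum at most $a-3-n$. This gives the formula. ∎

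For $s=3$ and $a=4$, the lengths $\ell(S/I^n)$ are $50, 284, 840, 1860, 3485,\dots$. This proves the assertions about (1), and so **disproves Itoh's conjecture**.

**Proof of Theorem A.** Take $a=r+1$. Adjoin variables $w=(w_1,\dots,w_{d-s})$ and put $I'=IS[w]+(w)$. Then

$$I'^n=\bigoplus_\beta I^{n-|\beta|}w^\beta,$$

where nonpositive powers of $I$ mean $S$. Extend the two kinds of valuations in Lemma 2.1 by giving each $w_i$ weight $b$ and $b+1$ respectively. This shows that $I'$ is normal. Moreover, $\overline G(I')=\overline G(I)[w]$ is a polynomial extension. Hence $\bar h_{I'}=\bar h_I$ and $\bar e_s(I')=0$.

To bound the reduction number, consider the standard graded algebras

$$F=\bigoplus_n(I^n)_{bn}=k[x_if_j],\qquad T=k[x_iy_j:\ 1\le i\le s,\ 1\le j\le s-1],$$

where the $y_j$ are new variables. The Segre ring $T$ has dimension $2s-2$.

The surjection $T\to F$ given by $y_j\mapsto f_j$ is bijective in each degree $n<a$. Indeed, suppose $\sum_{|\alpha|=n}h_\alpha f^\alpha=0$ with $h_\alpha\in S_n$. By (2), each $h_\alpha$ lies in $P_n$, which is zero.

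The fiber ring $\bigoplus_n I'^n/\mathfrak mI'^n$ surjects onto $F[w]$. Suppose that $I'^n=JI'^{n-1}$ for some $1\le n<a$ and some minimal reduction $J$. The $d$ generators of $J$ then give $d$ linear forms of $T[w]$ whose ideal contains all of $T[w]_n$. This is impossible, since $\dim T[w]=d+s-2>d$. Therefore $\bar r_J(I')\ge a-1=r$.

Now let $s=3$. Theorem B, proved independently in the next section, gives $\operatorname{depth}\overline G(I)=1$. So $\operatorname{depth}\overline G(I')=d-2$.

If $d\ge4$, the chart $w_1\ne0$ of $E=\operatorname{Proj}\overline G(I')$ is the spectrum of a polynomial ring over $\overline G(I)$. Thus $E$ is not Cohen–Macaulay. Since $E$ is a Cartier divisor on the blow-up of $I'$, that blow-up fails to be Cohen–Macaulay at some point of $E$. The same then holds for the divisor $mE=\operatorname{Proj}\overline G(I'^m)$. Hence $\overline G(I'^m)$ is not Cohen–Macaulay. ∎

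Example (1) satisfies $\bar e_2=\bar e_1-\bar e_0+\ell(A/I)+1$ and has $\operatorname{depth}\overline G(I)=d-2$. So the hypothesis $\bar e_3\ne0$ in the depth theorem of [MORT] cannot be removed.

## 3. The module $L$ and the proof of Theorem B

Replacing $I$ by a minimal reduction does not change the filtration, so assume $I=(x_1,\dots,x_d)$. Put $\overline{I^n}=A$ for $n\le0$, and set

$$\mathcal R=\bigoplus_{n\in\mathbb Z}\overline{I^n}\tau^n,\qquad L=A[\tau,\tau^{-1}]/\mathcal R=\bigoplus_{n\ge1}(A/\overline{I^n})\tau^n .$$

Let $H^i(-)$ denote local cohomology with respect to the ideal $(x_1\tau,\dots,x_d\tau)$ of $A[I\tau]$. Since $A$ is Cohen–Macaulay, $H^i(A[\tau,\tau^{-1}])=0$ for $i<d$. Hence

$$H^0(\mathcal R)=0,\qquad H^i(L)\cong H^{i+1}(\mathcal R)\ \ (i\le d-2),\qquad H^{d-1}(L)\subseteq H^d(\mathcal R). \tag{5}$$

We use three published results.

**(F3)** [B, Theorem 4.1]. For $d\ge2$, the modules $H^i(\mathcal R)_n$ have finite length and vanish for $n\gg0$. For all $n\in\mathbb Z$,

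$$\overline P_I(n)-\ell(A/\overline{I^n})=\sum_i(-1)^i\ell\big(H^i(\mathcal R)_n\big).$$

**(F4)** [I1, Theorem 2], [I2, Proposition 13]. For $d\ge2$, we have $H^0(L)=0$, and $H^1(L)_n=0$ for $n\le0$.

Itoh states (F4) for the modules $H^{i+1}_{(\tau^{-1},I\tau)}(\mathcal R)$. These equal $H^i(L)$, because $\tau^{-1}$ is regular on $\mathcal R$ and $L=H^1_{(\tau^{-1})}(\mathcal R)$.

**(F5)** [I2, Theorem 1]; see also [HU] and [MORT, §3]. Let $d\ge3$, and replace $A$ by $A[T_1,\dots,T_d]_{\mathfrak mA[T_1,\dots,T_d]}$. For suitable generators of $I$, the element $x=\sum x_iT_i$ has these properties:

- $C=A/(x)$ is analytically unramified and Cohen–Macaulay of dimension $d-1$;
- $\overline{I^{n+1}}:x=\overline{I^n}$ for all $n$;
- $\overline{I^nC}=\overline{I^n}C$ for $n\gg0$.

The extension in (F5) is faithfully flat, commutes with integral closure, and preserves lengths. We make it without further mention.

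Put $N=H^1(L)$. By (5), (F3) and (F4), it has finite length and lives in positive degrees. For a graded module $M$ of finite length, write $[M]=\sum_n\ell(M_n)z^{n-1}$.

Let $L_C$ and $N_C$ be the corresponding modules for $IC$. Put $Q=\bigoplus_n\overline{I^nC}/\overline{I^n}C$, a module of finite length. By (F5) there are exact sequences

$$0\to L(-1)\xrightarrow{x\tau}L\to L/x\tau L\to0,\qquad 0\to Q\to L/x\tau L\to L_C\to0 .$$

Counting lengths gives

$$\bar h_I=\bar h_{IC}+(1-z)^d[Q]. \tag{6}$$

In particular, $\bar e_i(I)=\bar e_i(IC)$ for $i<d$. Since $H^0(L)=H^0(L_C)=0$, we also obtain the long exact sequence

$$0\to Q\to N(-1)\to N\to N_C\to H^2(L)(-1)\xrightarrow{x\tau}H^2(L)\to H^2(L_C)\to\cdots. \tag{7}$$

**Proposition 3.1.** *Let $d\ge3$, and suppose $\bar e_i(I)=0$ for $3\le i<d$. Then $(-1)^{d-1}\bar e_d(I)\ge0$. If also $\bar e_d(I)=0$, then $H^i(L)=0$ for $2\le i\le d-1$, and*

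$$\bar h_I(z)=q(z)-(1-z)^{d+1}[N]\quad\text{for a polynomial $q$ of degree at most }2. \tag{8}$$

*Proof.* We use induction on $d$.

Let $d=3$. By (5), (F3) and (F4),

$$\overline P_I(n)-\ell(A/\overline{I^n})=\ell(N_n)-\ell\big(H^3(\mathcal R)_n\big).$$

Taking $n=0$ gives $\bar e_3(I)=\ell(H^3(\mathcal R)_0)\ge0$.

Suppose $\bar e_3(I)=0$. Multiplication by $x_1\tau$ is surjective on the top Čech cohomology $H^3(\mathcal R)$. Hence $H^3(\mathcal R)_n=0$ for all $n\ge0$, and

$$\ell(A/\overline{I^n})=\overline P_I(n)-\ell(N_n)\qquad(n\ge1). \tag{9}$$

Summing over $n$ gives (8), with $q=\bar e_0+\bar e_1(z-1)+\bar e_2(z-1)^2$.

By (5), $H^2(L)_n=0$ for $n\ge0$. For $n\le0$ we have $(N_C)_n=0$ by (F4). So (7) shows that $H^2(L)_{n-1}\to H^2(L)_n$ is injective for $n\le0$. Descending induction gives $H^2(L)=0$.

Now let $d\ge4$. By (6), $\bar e_i(IC)=0$ for $3\le i\le d-1$. By induction, $H^i(L_C)=0$ for $2\le i\le d-2$, and $\bar h_{IC}=q-(1-z)^d[N_C]$ with $\deg q\le2$.

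Let $K$ be the kernel of $x\tau:H^2(L)(-1)\to H^2(L)$. By (7), it has finite length and

$$[N_C]-[Q]=[K]+(1-z)[N].$$

Substituting in (6) gives

$$\bar h_I=q-(1-z)^d[K]-(1-z)^{d+1}[N].$$

Therefore $(-1)^{d-1}\bar e_d(I)=\ell(K)\ge0$.

If $\bar e_d(I)=0$, then $K=0$. So (8) holds and $x\tau$ is injective on $H^2(L)$. For $3\le i\le d-1$, it is injective on $H^i(L)$ because $H^{i-1}(L_C)=0$. All these modules vanish in large degrees, by (5) and (F3). Hence they are zero. ∎

**Proof of Theorem B.** (a) For $j\le d$, use (F5) and (6) repeatedly to reduce to dimension $j$, and apply Proposition 3.1. For $j=d+1$, equation (8) gives

$$(-1)^d\bar e_{d+1}(I)=\ell(N)\ge0. \tag{10}$$

(b) Write $\overline G=\overline G(I)$ and take cohomology of

$$0\to\overline G\to L(1)\xrightarrow{\tau^{-1}}L\to0 .$$

By (F4) and Proposition 3.1, $H^i(\overline G)=0$ for $i=0$ and for $3\le i<d$. There is also an exact sequence

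$$0\to H^1(\overline G)\to N(1)\to N\to H^2(\overline G)\to0 .$$

Thus $H^i(\overline G)$ has finite length for $i<d$, which means that $\overline G$ is generalized Cohen–Macaulay. If $N=0$, it is Cohen–Macaulay. If $N\ne0$, then $\tau^{-1}$ kills the lowest nonzero component of $N$. So $H^1(\overline G)\ne0$ and the depth is $1$. By (10), $N=0$ exactly when $\bar e_{d+1}(I)=0$.

The module $L$ attached to $I^m$ is the $m$-th Veronese of $L$, and local cohomology commutes with taking Veronese modules. For large $m$, the $m$-th Veronese of $N$ is zero. The first exact sequence above, applied to $I^m$, then shows that $\overline G(I^m)$ is Cohen–Macaulay.

(c) If $\bar r_J(I)\le2$, then $\deg\bar h_I\le2$ by (F1), so $\bar e_i(I)=0$ for all $i\ge3$. Conversely, suppose $\bar e_3=\dots=\bar e_{d+1}=0$. Then $\overline G$ is Cohen–Macaulay by (b), and $\deg\bar h_I\le2$ by (8) and (10). Apply (F1). ∎

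For example (1), equation (9) shows that $H^1(L)$ is one copy of the residue field, in degree $1$.

## 4. Proof of Theorem C

Use the notation of Section 2 with $k=\mathbb C$, $s=3$ and $a=4$. Thus $Z$ is a grid of $16$ points in $\mathbb P^2$. We have $H(5)=15$, and $H(t)=16$ for $t\ge6$. For $1\le c\le t$, formula (4) gives

$$\dim(S/P^c)_{5t}=\begin{cases}15&\text{if }c=t=1,\\ 16\binom{c+1}2&\text{otherwise.}\end{cases} \tag{11}$$

Both rings below are finitely generated domains over $\mathbb C$, so their localizations are analytically unramified.

### Part (a)

Put $u=d-3$, and let $B\subset S[y_0,\dots,y_u]$ be the standard graded algebra with

$$B_t=\bigoplus_{|\alpha|=t}S_{5t}\,y^\alpha.$$

It is a normal affine semigroup ring of dimension $d$, hence Cohen–Macaulay by Hochster's theorem [Ho].

We have $\dim B_t=\binom{5t+2}2\binom{t+u}u$. So the Hilbert series of $B$ is obtained by applying a quadratic polynomial in $z\frac{d}{dz}$ to $(1-z)^{-u-1}$. It therefore has the form $h_B(z)/(1-z)^d$ with $\deg h_B\le2$.

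Consider the ideal

$$\mathfrak a=\mathfrak a_1\oplus B_{\ge2},\qquad \mathfrak a_1=P_5y_0\oplus S_5y_1\oplus\dots\oplus S_5y_u .$$

We have $(\mathfrak a^n)_t=0$ for $t<n$, and $(\mathfrak a^n)_t=B_t$ for $t\ge2n$. Write $\|\alpha\|=\alpha_1+\dots+\alpha_u$. For $t=n+j$ with $0\le j<n$,

$$(\mathfrak a^n)_t=\mathfrak a_1^{\,n-j}B_{2j}=\bigoplus_{|\alpha|=t}\big(P^{\,n-j-\|\alpha\|}\big)_{5t}\,y^\alpha. \tag{12}$$

For the first equality, a product of $n$ forms of $\mathfrak a$ with total degree $n+j$ has at least $n-j$ factors of degree one, and $B_{2j}=B_2^j$. For the second, the least number of factors from $P_5y_0$ needed to produce $y^\alpha$ is $\max(0,n-j-\|\alpha\|)$.

By (3) and (12), an element $hy^\alpha\in B_t$ lies in $\mathfrak a^n$ if and only if

$$t\ge n\qquad\text{and}\qquad t+\|\alpha\|+\operatorname{ord}_ph\ge2n\ \text{ for all }p\in Z.$$

The first condition comes from weights $0$ on the $x_i$ and $1$ on the $y_i$. In coordinates with $p=(0:0:1)$, the second comes from weights $(1,1,0)$ on the $x_i$ and $(1,2,\dots,2)$ on the $y_i$. So $\mathfrak a$ is normal by (F2).

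Now sum $\binom{c+1}2$ over all $(j,\alpha_1,\dots,\alpha_u)\in\mathbb N^{u+1}$ with $c=n-j-\|\alpha\|\ge1$. The sum counts monomials of degree less than $n$ in $u+3=d$ variables. Hence (11) and (12) give

$$\ell(B/\mathfrak a^n)=\sum_{t<n}\dim B_t+16\binom{n+d-1}{d}-\delta_{n,1},$$

where $\delta_{n,1}$ is the Kronecker delta. Therefore

$$\bar h_{\mathfrak a}(z)=h_B(z)+16-(1-z)^{d+1}.$$

Thus $\bar e_3=\dots=\bar e_d=0$ and $\bar e_{d+1}=(-1)^d$. ∎

### Part (b)

Fix $p\in Z$ and put $Z'=Z\setminus\{p\}$. For $0\le c\le t$, define

$$V(t,c)=\{h\in S_{5t}:\ \operatorname{ord}_ph\ge c,\ \text{ and }\operatorname{ord}_qh\ge t\text{ for all }q\in Z'\}.$$

Now let $B=\bigoplus_{t\ge0}V(t,0)$, graded by $t$, and let $\mathfrak M=B_{\ge1}$.

*Step 1: interpolation.* By the Cayley–Bacharach theorem, every quintic through $Z'$ passes through $p$. Here is a direct proof. Put $\pi_i=\prod_{j\ne i}(\gamma_i-\gamma_j)$. Lagrange interpolation gives $\sum_i\gamma_i^e/\pi_i=0$ for $0\le e\le2$. Checking on monomials, every quintic $h$ satisfies

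$$\sum_{i,j}\frac{h(\gamma_i,\gamma_j,1)}{\pi_i\pi_j}=0 .$$

This proves the assertion. Thus $B_1=V(1,1)=P_5$, a space of dimension $6$. By (3), $V(t,t)=(P^t)_{5t}=B_1^t$.

Dehomogenize by setting $x_3=1$, and write $(\mathcal O_q,\mathfrak m_q)$ for the local ring of $\mathbb P^2$ at $q$. By (3) and (11), the map

$$S_{5t}\longrightarrow\bigoplus_{q\in Z}\mathcal O_q/\mathfrak m_q^t\quad\text{is surjective for }t\ge2. \tag{13}$$

Consequently,

$$V(t,c)/V(t,c+1)\cong\mathfrak m_p^c/\mathfrak m_p^{c+1}\qquad(t\ge2,\ 0\le c<t). \tag{14}$$

We also obtain $\dim B_t=\binom{5t+2}2-15\binom{t+1}2=5t^2+1$ for all $t\ge0$. So $B$ has Hilbert series $(1+3z+6z^2)/(1-z)^3$.

*Step 2: $B$ is Cohen–Macaulay and normal.* Let $W$ be the blow-up of $\mathbb P^2$ at $Z'$. Let $\Lambda$ be the pullback of a line, and let $E_q$ be the exceptional curves. Put $\Theta=5\Lambda-\sum E_q$, so that $B=\bigoplus_tH^0(W,t\Theta)$.

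The divisor $\Theta-\Lambda$ is nef, because $f_1,f_2$ define a pencil in this class whose only base point is $p$. We have $\Theta^2=10$ and $\Theta\cdot E_q=1$. Every other irreducible curve $\Gamma$ has $\Theta\cdot\Gamma\ge\Lambda\cdot\Gamma>0$. So $\Theta$ is ample by the Nakai–Moishezon criterion.

Hence $B$ is a finitely generated normal domain of dimension three, with

$$H^2_{\mathfrak M}(B)=\bigoplus_{t\in\mathbb Z}H^1(W,t\Theta).$$

These groups vanish for $t<0$ by Kodaira vanishing, and for $t=0$ because $W$ is rational. For $t\ge1$, the group is the cokernel of $S_{5t}\to\bigoplus_{q\in Z'}\mathcal O_q/\mathfrak m_q^t$. This cokernel is zero for $t\ge2$ by (13). It is zero for $t=1$ because the map has rank $21-6=15$. Thus $B$ is Cohen–Macaulay.

*Step 3: the powers of $\mathfrak M$.* We claim that

$$V(t,c)\subseteq\mathfrak M^{\lfloor(t+c)/2\rfloor}. \tag{15}$$

This is clear for $t\le1$, and it holds for $c=t$ by Step 1. For $t\ge2$ we use descending induction on $c$. By (14), it suffices to find a subspace of $V(t,c)\cap\mathfrak M^{\lfloor(t+c)/2\rfloor}$ that maps onto $\mathfrak m_p^c/\mathfrak m_p^{c+1}$.

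The space $B_1$ maps onto $\mathfrak m_p/\mathfrak m_p^2$, since it contains $x_3f_1$ and $x_3f_2$. So does $V(2,1)$, by (14).

- If $c=t-1$, take the subspace $B_1^{t-2}V(2,1)$.
- If $c\le t-2$, write $t-c$ as a sum of $\lfloor(t-c)/2\rfloor$ integers, each equal to $2$ or $3$. By (14), both $B_2$ and $B_3$ contain elements not vanishing at $p$. The corresponding product $\theta\in B_{t-c}$ lies in $\mathfrak M^{\lfloor(t-c)/2\rfloor}$ and does not vanish at $p$. Take the subspace $B_1^c\theta$.

This proves (15).

Let $K_n$ be the ideal spanned by those $h\in B_t$ with $t\ge n$ and $t+\operatorname{ord}_ph\ge2n$. It is integrally closed by (F2). Step 1 gives $\mathfrak M\subseteq K_1$, so $\mathfrak M^n\subseteq K_n$.

For $t\ge n$ we have $(K_n)_t=V(t,\max(0,2n-t))$, which lies in $\mathfrak M^n$ by (15). Therefore $\mathfrak M^n=K_n$, and $\mathfrak M$ is normal.

*Step 4: the Hilbert series.* For $n\ge2$, Step 3 and (14) give

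$$\ell(B/\mathfrak M^n)=\sum_{t<n}\dim B_t+\sum_{c=1}^n\binom{c+1}2=\sum_{t<n}\dim B_t+\binom{n+2}3 .$$

For $n=1$, the right side exceeds the length by one. Hence

$$\bar h_{\mathfrak M}(z)=2+3z+6z^2-(1-z)^4=1+7z+4z^3-z^4 .$$

So $\bar e_3(\mathfrak M)=0$, and $\overline G(\mathfrak M)$ is not Cohen–Macaulay by (F1). ∎

In this example $\bar e_0=11$, $\bar e_2=6$, and the embedding dimension is $10$. The standard formula $\ell(\mathfrak m^2/J\mathfrak m)=e_0-\operatorname{embdim}A+d-1$ gives $\ell(\mathfrak M^2/J\mathfrak M)=3$. So the constant $2$ in the Kummini–Masuti criterion quoted in the introduction cannot be replaced by $3$.

## 5. Proof of Theorem D

Suppose $\bar e_3(I_0)=0$. Let $X=\operatorname{Proj}\bigoplus_n\overline{I_0^n}$ and $\mathcal L=I_0\mathcal O_X$. We use these standard properties of the normalized blow-up:

- $\mathcal L$ is an ample, globally generated, invertible ideal sheaf;
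- each $\mathcal L^n$ is integrally closed, and $H^0(X,\mathcal L^n)=\overline{I_0^n}$ for $n\ge0$;
- $X$ is regular at the generic points of the exceptional divisor.

Let $D$ be a two-dimensional irreducible component of the exceptional divisor, with its reduced structure. It is a projective surface over $A/\mathfrak m$. By excellence, there is a dense open subset $D^\circ\subseteq D$ along which both $D$ and $X$ are regular. Put $\delta=(\mathcal L|_D)^2>0$.

Choose $m$ so large that:

1. $\mathcal L^m|_D$ is very ample;
2. $\mathcal I_D\mathcal L^m$ is globally generated and $H^1(X,\mathcal I_D\mathcal L^m)=0$;
3. $\ell(A/\overline{I_0^n})=\overline P_{I_0}(n)$ for all $n\ge m$;
4. $h^0(D,\mathcal L^{m+1}|_D)<m^2\delta$.

Condition 4 can be met because its left side is $m^2\delta/2+O(m)$.

By Bertini's theorem, two general sections of $\mathcal L^m|_D$ cut out a reduced set $\Sigma\subset D^\circ$ of $m^2\delta$ points. Let $\mathcal I_\Sigma$ be its ideal sheaf on $X$. Condition 2 and the exact sequence

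$$0\to\mathcal I_D\mathcal L^m\to\mathcal I_\Sigma\mathcal L^m\to\mathcal I_{\Sigma/D}\otimes\mathcal L^m\to0$$

show that $\mathcal I_\Sigma\mathcal L^m$ is globally generated. Set

$$\mathcal K=\mathcal I_\Sigma\mathcal L^{m+1},\qquad I=H^0(X,\mathcal K).$$

Then $I\mathcal O_X=\mathcal K$. Also $\overline{I_0^{m+2}}\subseteq I\subseteq\overline{I_0^{m+1}}$, so $I$ is $\mathfrak m$-primary.

Each $\mathcal K^n$ is integrally closed. Away from $\Sigma$ it is a power of $\mathcal L$. At a point of $\Sigma$ it is a principal ideal times a power of the maximal ideal of a three-dimensional regular local ring. Since $X\to\operatorname{Spec}A$ is proper and birational, the valuative criterion gives $\overline{I^n}=H^0(X,\mathcal K^n)$.

Consider the restriction map

$$\rho_n:H^0(X,\mathcal L^{(m+1)n})\to H^0(X,\mathcal L^{(m+1)n}/\mathcal K^n).$$

Its kernel is $\overline{I^n}$, and its target has length $m^2\delta\binom{n+2}3$. By condition 3,

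$$\ell(A/\overline{I^n})=\overline P_{I_0}\big((m+1)n\big)+\ell(\operatorname{im}\rho_n)\qquad(n\ge1). \tag{16}$$

Let $\pi:Y\to X$ be the blow-up of $\Sigma$. Global generators of $\mathcal I_\Sigma\mathcal L^m$ embed $Y$ in some $X\times_A\mathbb P^M_A$. Under this embedding, $\mathcal K\mathcal O_Y$ is the restriction of $\mathcal L\boxtimes\mathcal O(1)$, so it is ample.

We have $\pi_*(\mathcal K^n\mathcal O_Y)=\mathcal K^n$. The Leray spectral sequence and Serre vanishing give

$$H^1(X,\mathcal K^n)\subseteq H^1(Y,\mathcal K^n\mathcal O_Y)=0\qquad(n\gg0).$$

Thus $\rho_n$ is surjective for large $n$, and (16) yields

$$\overline P_I(n)=\overline P_{I_0}\big((m+1)n\big)+m^2\delta\binom{n+2}3 .$$

Setting $n=0$ gives $\bar e_3(I)=\bar e_3(I_0)=0$.

The map $\rho_1$ factors through $H^0(D,\mathcal L^{m+1}|_D)$, so it is not surjective by condition 4. Hence $\ell(A/\bar I)<\overline P_I(1)$. By (9), $N\ne0$. Equation (10) and Theorem B(b) now give $\operatorname{depth}\overline G(I)=1$. ∎

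Theorem D applies to every complete regular local ring of dimension three with algebraically closed residue field, including those of mixed characteristic: take $I_0=\mathfrak m$. It also applies to every isolated rational threefold singularity over $\mathbb C$. There one takes $I_0$ whose blow-up $X$ is a resolution, so that $\bar e_3(I_0)=\ell(H^2(X,\mathcal O_X))=0$ by [I2, p. 114].

## References

[B] C. Blancafort, *On Hilbert functions and cohomology*, J. Algebra 192 (1997), 439–459.

[CPR1] A. Corso, C. Polini, M. E. Rossi, *Depth of associated graded rings via Hilbert coefficients of ideals*, J. Pure Appl. Algebra 201 (2005), 126–141.

[CPR2] A. Corso, C. Polini, M. E. Rossi, *Bounds on the normal Hilbert coefficients*, Proc. Amer. Math. Soc. 144 (2016), 1919–1930.

[D] C. D'Cruz, *Integral closedness of MI and the formula of Hoskin and Deligne for finitely supported complete ideals*, arXiv:math/0603211.

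[GMV] K. Goel, V. Mukundan, J. K. Verma, *On the vanishing of the normal Hilbert coefficients of ideals*, arXiv:1901.06310.

[HH] S. Huckaba, C. Huneke, *Normal ideals in regular rings*, J. Reine Angew. Math. 510 (1999), 63–82.

[Ho] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972), 318–337.

[HU] J. Hong, B. Ulrich, *Specialization and integral closure*, J. London Math. Soc. 90 (2014), 861–878.

[I1] S. Itoh, *Integral closures of ideals generated by regular sequences*, J. Algebra 117 (1988), 390–401.

[I2] S. Itoh, *Coefficients of normal Hilbert polynomials*, J. Algebra 150 (1992), 101–117.

[KM] M. Kummini, S. K. Masuti, *On conjectures of Itoh and of Lipman on the cohomology of normalized blow-ups*, J. Commut. Algebra 13 (2021), 505–522.

[MORT] S. K. Masuti, K. Ozeki, M. E. Rossi, H. L. Truong, *On the structure of the Sally module and the second normal Hilbert coefficient*, arXiv:1903.10364.

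[MSV] S. K. Masuti, P. Sarkar, J. K. Verma, *Variations on the Grothendieck–Serre formula for Hilbert functions and their applications*, arXiv:1603.01841.

[P1] T. J. Puthenpurakal, *Ratliff–Rush filtration, regularity and depth of higher associated graded modules, Part I*, J. Pure Appl. Algebra 208 (2007), 159–176.

[P2] T. J. Puthenpurakal, *Ratliff–Rush filtration, regularity and depth of higher associated graded modules, Part II*, arXiv preprint, August 2008.

[P3] T. J. Puthenpurakal, *Itoh's conjecture for normal ideals*, arXiv:2205.10615.

[P4] T. J. Puthenpurakal, *A solution to Itoh's conjecture for integral closure filtration*, arXiv:2404.07638.
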